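\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Improved bounds for suborders of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_d(n)$ be the largest integer such that every poset with $n$ elements has a suborder with $f_d(n)$ elements and dimension at most $d$.
We prove that $f_d(n) \leq C d^{1/3} n^{2/3} \log(en/d)$ whenever $2 \leq d \leq n$.
For every fixed $d \geq 3$, this improves by a power of $n$ the bound $O(n^{d/(d+1)})$ of Gu\'spiel, Micek and Polak, and it shows that the exponent does not tend to $1$ as $d$ grows.
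The same construction gives Hasse diagrams with $n$ vertices and chromatic number at least $c n^{1/3}/\log n$, improving the bound $c n^{1/4}$ of Suk and Tomon.
To obtain these results, we order a cover-free family of quadratic polynomials pointwise and alter the order at random along pencils.
\end{abstract}

\maketitle


\section{Introduction}

The \emph{dimension} $\dim P$ of a partially ordered set (poset) $P$, as defined by Dushnik and Miller~\cite{DM}, is the least number of linear orders whose intersection is $P$.
Chains and antichains have dimension at most $2$, so every poset with $n$ elements has a suborder of dimension at most $2$ with at least $\sqrt{n}$ elements.
How much more can be found if a larger dimension is allowed?

This problem was posed by Dorais~\cite{Dorais}.
Write $f_d(n)$ for the largest integer such that every poset with $n$ elements has a suborder with $f_d(n)$ elements and dimension at most $d$.
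To our knowledge, the best estimates so far are the following.
The lower bound is due to Goodwillie (see~\cite{RY}) and the upper bound to Gu\'spiel, Micek and Polak~\cite{GMP}.

\begin{theorem}
\label{thm:known}
For every fixed $d \geq 2$, as $n \to \infty$,
\begin{equation*}
    \sqrt{dn} \leq f_d(n) \leq O\big(n^{d/(d+1)}\big).
\end{equation*}
\end{theorem}

These bounds leave open whether the exponent $d/(d+1)$ is correct and, more basically, whether every poset has a suborder with $n^{1-\varepsilon}$ elements whose dimension is bounded in terms of $\varepsilon$.
Our main result answers the first question negatively for all $d \geq 3$, and the second negatively for all $\varepsilon < 1/3$.
All logarithms are natural.

\begin{theorem}
\label{thm:main}
For all integers $2 \leq d \leq n$, we have
\begin{equation*}
    f_d(n) \leq 10^5\, d^{1/3} n^{2/3} \log(en/d).
\end{equation*}
\end{theorem}

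Thus $f_d(n) \leq n^{2/3+o(1)}$ even when $d = n^{o(1)}$.
We do not determine the order of growth of $f_d(n)$: for fixed $d$, the exponent remains somewhere between $1/2$ and $2/3$.

Our method also applies to the colouring of Hasse diagrams.
The \emph{cover graph} of a poset is its Hasse diagram, viewed as an undirected graph.
Suk and Tomon~\cite{ST} constructed cover graphs with $n$ vertices, independence number $O(n^{3/4})$ and hence chromatic number $\Omega(n^{1/4})$.
We improve both exponents.

\begin{theorem}
\label{thm:hasse}
For every $n$, there is a cover graph $G$ with $n$ vertices such that
\begin{equation*}
    \alpha(G) \leq 10^4\, n^{2/3} \log(en)
    \qquad \text{and} \qquad
    \chi(G) \geq \frac{n^{1/3}}{10^4 \log(en)}.
\end{equation*}
\end{theorem}

Our argument has parallels with the work of Souza and Versteegen~\cite{SV} on the divisibility order.
They bound its dimension from above with two tools.
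One is the cover-free family formed by the graphs of polynomials of low degree, due to Erd\H{o}s, Frankl and F\"uredi~\cite{EFF}.
The other is a refinement of an argument of F\"uredi and Kahn~\cite{FK}, in which the number of independent trials is governed by the logarithm of the number of elements present.
We use a similar polynomial construction, with a union bound in the same spirit, to force the dimension to be \emph{large}.
The new observation is that, over the integers, the quadratics through two consecutive points form a convex chain in the pointwise order.
The order can therefore be altered on all of these chains independently.

We fix our terminology in Section~\ref{sec:poset} and describe earlier work in Section~\ref{sec:known}.
In Section~\ref{sec:blocks} we explain how to alter an order on many convex sets at once, and in Section~\ref{sec:cover} we obtain such sets from a cover-free family.
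The alterations are chosen at random in Section~\ref{sec:random}.
Theorems~\ref{thm:main} and~\ref{thm:hasse} are proved in Section~\ref{sec:main}, and Section~\ref{sec:remarks} contains further consequences and open questions.


\section{Dimension of partial orders}
\label{sec:poset}

All posets are finite and are given by their strict order relation.
We write $[n] = \{1, \dotsc, n\}$.
A \emph{suborder} of $P$ is a subset with the induced order, and a \emph{copy} of a poset $H$ is a suborder isomorphic to $H$.
Passing to a suborder cannot increase the dimension.
A \emph{weakening} of $(X, \prec)$ is a poset $(X, <)$ on the same ground set such that $x < y$ implies $x \prec y$.

A pair $x < y$ is a \emph{cover} if there is no $z$ with $x < z < y$.
The covers are the edges of the cover graph.
We call a suborder $Y$ of $P$ \emph{faithful} if every cover of $Y$ is also a cover of $P$.

A subset $B$ of a poset is \emph{convex} if $x < z < y$ and $x, y \in B$ imply that $z \in B$.
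A poset is a \emph{$w$-chain} if it can be partitioned into antichains $A_1, A_2, \dotsc$, each with at most $w$ elements, so that every element of $A_i$ lies below every element of $A_j$ whenever $i < j$.
In particular, a $1$-chain is a chain.

For $k \geq 2$, the \emph{standard example} $S_k$ has elements $a_1, \dotsc, a_k, b_1, \dotsc, b_k$, and its only relations are $a_i < b_j$ for $i \neq j$.
Dushnik and Miller~\cite{DM} showed that $\dim S_k = k$.


\section{Suborders of small dimension}
\label{sec:known}

We first recall where the bounds in Theorem~\ref{thm:known} come from.
Let $2 \leq d \leq n$.
By Dilworth's theorem~\cite{Dilworth}, a poset with $n$ elements either has an antichain of size at least $\sqrt{dn}$ or can be partitioned into fewer than $\sqrt{dn}$ chains.
In the second case, some union of at most $d$ of these chains has at least $\sqrt{dn}$ elements, and such a union has dimension at most $d$~\cite{Dilworth}.
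This gives Goodwillie's bound
\begin{equation}
\label{eq:goodwillie}
    f_d(n) \geq \sqrt{dn}.
\end{equation}

Reiniger and Yeager~\cite{RY} gave the first sublinear upper bound for each fixed $d$, using lexicographic powers of standard examples.
For $d = 2$, their exponent is about $0.8295$.
Gu\'spiel, Micek and Polak~\cite{GMP} obtained the exponent $d/(d+1)$ from an order on the grid $[m]^{d+1}$.
As $d$ grows, such a grid has to be replaced by one with more coordinates, and the bound deteriorates.
Our posets will be built on a grid with three coordinates, whatever the value of $d$.

Cover graphs have no triangles, so a cover graph with $n$ vertices has an independent set of size $\Omega(\sqrt{n})$.
Bollob\'as~\cite{Bollobas} showed that even the cover graphs of lattices can have arbitrarily large chromatic number, and Brightwell and Ne\v{s}et\v{r}il~\cite{BN} found cover graphs with independence number $o(n)$.
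The polynomial bound of Suk and Tomon~\cite{ST} comes from incidences between points and lines in the plane.


\section{Weakening an order on convex sets}
\label{sec:blocks}

Deleting relations from a poset will usually destroy transitivity.
In this section we describe a situation in which it does not.

A \emph{block system} in a poset $(X, \prec)$ is an indexed family $(B_s)_{s \in I}$ of convex subsets of $X$, called \emph{blocks}, such that for every pair $x \prec y$ there is at most one $s \in I$ with $x, y \in B_s$.

\begin{lemma}
\label{lem:gluing}
Let $(B_s)_{s \in I}$ be a block system in $(X, \prec)$ and, for each $s \in I$, let $(B_s, <_s)$ be a weakening of $(B_s, \prec)$.
Then there is a poset $(X, <)$ that has every $(B_s, <_s)$ as a faithful suborder.
\end{lemma}
\begin{proof}
Declare that $x < y$ if $x \prec y$ and, in addition, $x <_s y$ for every $s$ with $x, y \in B_s$.
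This relation is irreflexive.
To see that it is transitive, let $x < y < z$, so that $x \prec y \prec z$.
If $x, z \in B_s$, then $y \in B_s$ by convexity.
Hence $x <_s y <_s z$, which gives $x <_s z$.
Therefore $x < z$.

Now fix $s \in I$ and $x, y \in B_s$.
If $x < y$, then $x <_s y$ by definition.
Conversely, if $x <_s y$, then $x \prec y$, and $s$ is the only index whose block contains both elements, so $x < y$.
Thus $(B_s, <_s)$ is a suborder of $(X, <)$.

Finally, if $x, y \in B_s$ and $x < z < y$ for some $z \in X$, then $z \in B_s$ by convexity, and so $x <_s z <_s y$.
It follows that every cover of $(B_s, <_s)$ is a cover of $(X, <)$.
\end{proof}

We want a block system with few blocks, so that a large set has many elements in a typical block.
We also want every element to lie in many blocks, and the blocks to be close to chains, so that they have plenty of weakenings.


\section{Cover-free families}
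\label{sec:cover}

A family of sets is \emph{$r$-cover-free} if none of its members lies in the union of $r$ other members.
For instance, sets of size $K$ that pairwise share at most one element form a $(K-1)$-cover-free family.
Erd\H{o}s, Frankl and F\"uredi~\cite{EFF} obtained large families with small pairwise intersections from the graphs of polynomials over a finite field, and these are the families used in~\cite[Section~4]{SV}.

We work over the integers, where polynomials can be compared, and we record a graph by its segments rather than by its points.
The blocks will be the pencils of quadratics that share a segment.
In the space of coefficients, the pencils lie on lines whose directions are in convex position.
This use of convexity is familiar from other extremal constructions, such as that of Coppersmith and Elkin~\cite{CE}.

\begin{proposition}
\label{prop:pencils}
Let $K$, $w$ and $n$ be positive integers with $wK^3 \leq n$.
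Then there is a poset $(X, \prec)$ with $n$ elements and a block system $(B_s)_{s \in I}$ such that
\begin{enumerate}
    \item every element of $X$ lies in $B_s$ for exactly $K$ indices $s$;
    \item every block is a $w$-chain;
    \item $|I| \leq 36 K^2 (n/w)^{2/3}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $R = \lceil (n/w)^{1/3}/K \rceil$.
Since $wK^3 \leq n$, we have $R \leq 2(n/w)^{1/3}/K$.
Consider the set of polynomials
\begin{equation*}
    \cP = \big\{ a z^2 + b z + c : a \in [R],\ b \in [KR],\ c \in [K^2R] \big\}.
\end{equation*}
As $w|\cP| = wK^3R^3 \geq n$, we may choose $X \subseteq \cP \times [w]$ with $|X| = n$.
Set $(p,j) \prec (q,j')$ if $p \neq q$ and $p(z) \leq q(z)$ for every integer $z$.
This is a strict partial order on $X$.

To each $p \in \cP$ we associate its set of segments
\begin{equation*}
    F_p = \big\{ \big(i, p(i-1), p(i)\big) : i \in [K] \big\}.
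\end{equation*}
Two polynomials that share two segments agree at three or more points, so they are equal.
Hence
\begin{equation}
\label{eq:linear}
    |F_p| = K \qquad \text{and} \qquad |F_p \cap F_q| \leq 1 \quad \text{for } p \neq q.
\end{equation}
Let $I = \bigcup_{p \in \cP} F_p$ and, for $s \in I$, let $B_s = \{ (p,j) \in X : s \in F_p \}$.
Then (i) holds by~\eqref{eq:linear}.
Moreover, if $x \prec y$, then $x$ and $y$ have different polynomials, so \eqref{eq:linear} shows that $x, y \in B_s$ for at most one $s$.

We next check that the blocks are convex.
Let $s = (i,u,v)$ and suppose that $(p,j) \prec (r,j'') \prec (q,j')$ with $(p,j), (q,j') \in B_s$.
Then
\begin{equation*}
    u = p(i-1) \leq r(i-1) \leq q(i-1) = u,
\end{equation*}
and in the same way $r(i) = v$.
Thus $(r,j'') \in B_s$, and we have a block system.

For (ii), let $p \neq q$ share the segment $s = (i,u,v)$.
Their difference has degree at most $2$ and vanishes at $i-1$ and $i$, so
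\begin{equation*}
    q(z) - p(z) = \delta\,(z-i+1)(z-i)
\end{equation*}
for some $\delta \neq 0$.
A product of two consecutive integers is never negative, so $q-p$ does not change sign on the integers.
The polynomials containing $s$ are therefore linearly ordered by pointwise comparison.
Each of them contributes to $B_s$ an antichain with at most $w$ elements, which proves (ii).

It remains to count the segments.
For $p(z) = az^2+bz+c$ in $\cP$ and $i \in [K]$, we have
\begin{equation*}
    p(i) \in [3K^2R] \qquad \text{and} \qquad p(i) - p(i-1) = a(2i-1) + b \in [3KR].
\end{equation*}
A segment is determined by $i$ and these two numbers.
Consequently,
\begin{equation*}
    |I| \leq 9K^4R^2 \leq 36K^2(n/w)^{2/3}. \qedhere
\end{equation*}
\end{proof}


\section{Random weakenings}
\label{sec:random}

We now weaken each block independently at random.
Placing independent random structures on the lines of an incidence geometry is an established technique in Ramsey theory; see Dudek and R\"odl~\cite{DR} and Mattheus and Verstraete~\cite{MV}.
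Lemma~\ref{lem:gluing} allows us to use it for partial orders.

Let $w \leq t$ be positive integers and let $0 < \gamma \leq 1$.
We say that a poset $H$ is \emph{$(w,t,\gamma)$-plantable} if every $w$-chain $B$ has a random weakening $B'$ with the following property: for each fixed $T \subseteq B$, the probability that no subset of $T$ is a faithful copy of $H$ in $B'$ is at most
\begin{equation}
\label{eq:plantable}
    \exp\big(-\gamma(|T|-t)\big).
\end{equation}
This condition holds trivially when $|T| \leq t$.

\begin{proposition}
\label{prop:transfer}
Let $H$ be $(w,t,\gamma)$-plantable and let $n \geq w$.
Then there is a poset with $n$ elements in which every set of at least
\begin{equation}
\label{eq:threshold}
    216\, \gamma^{-1}\, t\, (n/w)^{2/3} \log(en/w)
\end{equation}
elements contains a faithful copy of $H$.
\end{proposition}
\begin{proof}
Define
\begin{equation*}
    L = \log(en/w), \qquad K = \lfloor 2L/\gamma \rfloor + 1, \qquad M = \big\lceil 72\, t K (n/w)^{2/3} \big\rceil.
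\end{equation*}
Since $L/\gamma \geq 1$, we have $K \leq 3L/\gamma$.
Hence every integer that is at least~\eqref{eq:threshold} is at least $M$, and it suffices to deal with sets of exactly $M$ elements.
If $M > n$, there are no such sets.
Otherwise $wK(n/w)^{2/3} \leq M \leq n$, so $wK^3 \leq n$.

Take the poset $(X, \prec)$ and the block system given by Proposition~\ref{prop:pencils}.
For each $s \in I$, independently, choose a random weakening $B_s'$ of $B_s$ satisfying~\eqref{eq:plantable}.
Call a set $Y \subseteq X$ \emph{bad} if there is no $s \in I$ for which $Y \cap B_s$ contains a faithful copy of $H$ in $B_s'$.

Fix $Y$ with $|Y| = M$.
By parts (i) and (iii) of Proposition~\ref{prop:pencils},
\begin{equation*}
    \sum_{s \in I} \big(|Y \cap B_s| - t\big)
    = KM - t|I|
    \geq KM - 36\, t K^2 (n/w)^{2/3}
    \geq \frac{KM}{2}.
\end{equation*}
By independence, the probability that $Y$ is bad is at most
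\begin{equation*}
    \prod_{s \in I} \exp\big(-\gamma(|Y \cap B_s| - t)\big)
    \leq \exp(-\gamma KM/2) < \exp(-LM).
\end{equation*}
Since $M \geq w$, the number of choices for $Y$ is $\binom{n}{M} \leq (en/M)^M \leq \exp(LM)$.
So the weakenings can be chosen such that no set of $M$ elements is bad.

Apply Lemma~\ref{lem:gluing} to these weakenings.
A faithful copy of $H$ in $B_s'$ is also a faithful copy of $H$ in the resulting poset $(X, <)$, which therefore has the required property.
\end{proof}

Our weakenings will come from random labels.
Given posets $(B, \prec)$ and $(F, <_F)$ and a map $\lambda \colon B \to F$, let $B_\lambda$ be the weakening of $B$ in which
\begin{equation*}
    x < y \quad \text{if and only if} \quad x \prec y \ \text{ and } \ \lambda(x) <_F \lambda(y).
\end{equation*}
Note that if $x \prec y$ and $\lambda(x) <_F \lambda(y)$ is a cover of $F$, then $x < y$ is a cover of $B_\lambda$.
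Indeed, an element between $x$ and $y$ would have its label strictly between $\lambda(x)$ and $\lambda(y)$.

\begin{lemma}
\label{lem:standard}
For every $d \geq 1$, the standard example $S_{d+1}$ is $(d, 36d, 1/12)$-plantable.
\end{lemma}
\begin{proof}
Let $B$ be a $d$-chain with antichains $A_1, A_2, \dotsc$, and let $\lambda \colon B \to S_{3d}$ be a uniformly random map.
Fix $T \subseteq B$ with $m = |T| > 36d$, and list its elements so that those in $A_i$ come before those in $A_j$ whenever $i < j$.
Let $T^-$ consist of the first $u$ elements and $T^+$ of the last $u$ elements, where
\begin{equation*}
    u = \lfloor (m-d)/2 \rfloor \geq m/2 - d.
\end{equation*}
At least $d$ elements of the list lie between $T^-$ and $T^+$, so no $A_i$ meets both sets.
Hence $x \prec y$ for all $x \in T^-$ and $y \in T^+$.

A fixed set of $d$ of the $6d$ labels is disjoint from $\lambda(T^-)$ with probability $(5/6)^u \leq e^{-u/6}$, and the same holds for $\lambda(T^+)$.
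So the probability that $\lambda(T^-)$ misses at least $d$ of the labels $a_i$, or that $\lambda(T^+)$ misses at least $d$ of the labels $b_i$, is at most
\begin{equation*}
    2 \binom{3d}{d} e^{-u/6}
    \leq 16^d e^{d/6 - m/12}
    \leq \exp\big(-(m-36d)/12\big).
\end{equation*}

If neither event occurs, then there are at least $d+1$ indices $i \in [3d]$ with $a_i \in \lambda(T^-)$ and $b_i \in \lambda(T^+)$.
For $d+1$ of them, pick $x_i \in T^-$ with label $a_i$ and $y_i \in T^+$ with label $b_i$.
The only relations of $B_\lambda$ among these elements are $x_i < y_j$ for $i \neq j$, and all of these are covers of $B_\lambda$.
We have found a faithful copy of $S_{d+1}$.
\end{proof}

With worse constants, any poset can take the place of the standard example.

\begin{lemma}
\label{lem:general}
Every poset $H$ with $k \geq 2$ elements is $(1, k^3, k^{-2})$-plantable.
\end{lemma}
\begin{proof}
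List the elements of $H$ as $h_1, \dotsc, h_k$ so that $h_i <_H h_j$ implies $i < j$.
Let $B$ be a chain and let $\lambda \colon B \to H$ be a uniformly random map.
Fix $T \subseteq B$ with $m = |T| > k^3$, and choose disjoint sets $T_1, \dotsc, T_k \subseteq T$ of size $\lfloor m/k \rfloor$ such that $T_i$ lies entirely below $T_j$ whenever $i < j$.
The probability that $h_i \notin \lambda(T_i)$ for some $i$ is at most
\begin{equation*}
    k \Big(1 - \frac{1}{k}\Big)^{\lfloor m/k \rfloor}
    \leq \exp\Big(\log k + \frac{1}{k} - \frac{m}{k^2}\Big)
    \leq \exp\Big(-\frac{m-k^3}{k^2}\Big).
\end{equation*}
If this does not happen, pick $x_i \in T_i$ with label $h_i$ for each $i$.
Then $x_i < x_j$ in $B_\lambda$ if and only if $h_i <_H h_j$, and the covers of $H$ give covers of $B_\lambda$.
Thus $x_1, \dotsc, x_k$ form a faithful copy of $H$.
\end{proof}


\section{Improving the upper bound}
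\label{sec:main}

The main theorems follow by applying Proposition~\ref{prop:transfer} to the last two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:standard}, we may apply Proposition~\ref{prop:transfer} with $H = S_{d+1}$, $w = d$, $t = 36d$ and $\gamma = 1/12$.
We obtain a poset with $n$ elements in which every set of at least
\begin{equation*}
    216 \cdot 12 \cdot 36\, d\, (n/d)^{2/3} \log(en/d) = 93312\, d^{1/3} n^{2/3} \log(en/d)
\end{equation*}
elements contains a copy of $S_{d+1}$.
Every such set has dimension greater than $d$, and the theorem follows.
\end{proof}

As the constant does not depend on $d$, we also learn exactly when a positive proportion of the elements can be guaranteed.

\begin{corollary}
\label{cor:linear}
Let $d = d(n)$ satisfy $2 \leq d \leq n$.
Then $f_d(n) = o(n)$ if and only if $d = o(n)$.
\end{corollary}
\begin{proof}
With $\rho = d/n$, the bound~\eqref{eq:goodwillie} and Theorem~\ref{thm:main} give
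\begin{equation*}
    \rho^{1/2} \leq f_d(n)/n \leq 10^5 \rho^{1/3} \log(e/\rho). \qedhere
\end{equation*}
\end{proof}

We deduce the result on cover graphs from the following more general statement.

\begin{theorem}
\label{thm:general}
For every poset $H$ with $k \geq 2$ elements and every $n$, there is a poset with $n$ elements in which every set of at least $216\, k^5 n^{2/3} \log(en)$ elements contains a faithful copy of $H$.
\end{theorem}
\begin{proof}
Combine Lemma~\ref{lem:general} with Proposition~\ref{prop:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hasse}]
Apply Theorem~\ref{thm:general} to the chain $H$ with two elements, and let $G$ be the cover graph of the resulting poset.
The faithful copies of $H$ are precisely the edges of $G$.
Hence $\alpha(G) \leq 6912\, n^{2/3} \log(en)$, and the second bound follows from $\chi(G) \geq n/\alpha(G)$.
\end{proof}


\section{Final remarks}
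\label{sec:remarks}

Theorem~\ref{thm:general} shows that the exponent $2/3$ is not specific to dimension.
Take any property of posets that passes to suborders and fails for at least one poset.
Then there are posets with $n$ elements in which every suborder with this property has $O(n^{2/3}\log n)$ elements.
This applies, for example, to having Boolean dimension or local dimension at most $d$, for fixed $d$.

The main remaining problem is the gap between the exponents $1/2$ and $2/3$.
For $d = 2$, we have not improved on~\cite{GMP}, whose bound is smaller than ours by a factor of $\log n$.
That factor is the number $K$ of pencils through each element, which has to pay for the union bound in Proposition~\ref{prop:transfer}.
We do not know whether $f_d(n) = O(n^{2/3})$ for every fixed $d$.

Our exponent arises because a quadratic has three coefficients, while a pencil is specified by two values.
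Linear functions cannot be used in the same way, since two lines through a common point cross there.
However, Section~\ref{sec:random} uses nothing about the polynomials beyond Proposition~\ref{prop:pencils}.
Suppose that, for some $\theta < 2/3$, there were posets with $n$ elements and block systems of $n^{\theta+o(1)}$ chains, with every element in at least $C \log n$ of the chains for a large constant $C$.
The same argument would then give the exponent $\theta$ both for $f_d(n)$, with $d$ fixed, and for the independence number of cover graphs.

In the other direction, it would be very interesting to find a fixed $d$ and a constant $c > 0$ with $f_d(n) \geq n^{1/2+c}$.


\end{document}
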